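\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\su}{\sigma^{\mathrm{u}}}
\newcommand{\Grig}{\mathcal{G}}

\begin{document}

\title{\textbf{Groups of intermediate systolic growth}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The systolic growth of a finitely generated group is the least index of a subgroup with no nontrivial element of length at most $n$. It is the non-normal form of full residual finiteness growth. It is polynomially bounded exactly for virtually nilpotent groups, and it is exponential for all other linear groups. We solve Milnor's problem for this invariant by constructing groups whose systolic growth is superpolynomial and subexponential. Both estimates hold at all large scales, and the subgroups can be chosen so that none of their conjugates has a short nontrivial element. Every finitely generated large group has a torsion quotient of this kind, and uncountably many intermediate systolic growths occur.
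\end{abstract}
\vskip.1in
{\small{\bf keywords:}
\emph{residually finite, systolic growth, intermediate growth, large groups.}}

\section*{Introduction}

Let $G$ be a group with a finite symmetric generating set, and write $B_G(n)$ for its ball of radius $n$.
Define $\sigma_G(n)$ to be the least index of a subgroup $H\leq G$ with $H\cap B_G(n)=\{1\}$.
Define $\su_G(n)$ in the same way, but impose the condition on every conjugate of $H$.
Write $f\preceq g$ if there is a constant $K$ with $f(n)\leq Kg(Kn)$ for all $n$, and call $f$ and $g$ equivalent if $f\preceq g\preceq f$.
The equivalence classes of $\sigma_G$ and $\su_G$ do not depend on the generators.
They are Gromov's \emph{systolic growth} \cite{Gromov96} and Cornulier's \emph{uniform systolic growth} \cite{CorNil}.

If $H$ is required to be normal, one arrives at the \emph{full residual finiteness growth} $\Phi_G(n)$ of \cite{BM11,BS16}, which is the least order of a finite quotient into which $B_G(n)$ injects.
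These functions are related to the word growth $w_G(n)=|B_G(n)|$ by
\begin{equation}\label{eq:chain}
w_G(n)\leq \sigma_G(2n)\leq \su_G(2n)\leq \Phi_G(n).
\end{equation}

This article concerns the range between polynomial and exponential behavior.
Each function in \eqref{eq:chain} is polynomially bounded if and only if $G$ is virtually nilpotent \cite{Gromov81,BM11}.
Bou-Rabee and Cornulier \cite{BC16} proved that for every other finitely generated linear group all four functions are exponential.
Milnor asked whether word growth can lie strictly between these two regimes, and Grigorchuk \cite{Grig84} showed that it can.
The same question for systolic growth asks for much more.
The balls of $G$ must be small, and each of them must also fit inside a small finite set on which $G$ acts.
To our knowledge no such group has been found. We construct one.

\begin{introtheorem}\label{thm:exist}
There is a two-generated residually finite torsion group $G$ with
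\[
\lim_{n\to\infty}\frac{\log\sigma_G(n)}{\log n}=\infty
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\log\su_G(n)}{n}=0 .
\]
Uncountably many inequivalent systolic growths occur among such groups.
\end{introtheorem}

Theorem \ref{thm:exist} comes from a more general construction.
A group is \emph{large} if one of its finite-index subgroups maps onto a nonabelian free group.
A nondecreasing function $f\geq 1$ is \emph{subexponential} if $\log f(n)=o(n)$.

\begin{introtheorem}\label{thm:large}
Let $\Delta$ be a finitely generated large group, let $U$ be a normal subgroup of finite index, and let $f$ be subexponential.
Then $\Delta$ has a normal subgroup $N\leq U$ such that $G=\Delta/N$ is an infinite residually finite torsion group with
\[
\su_G(n)=e^{o(n)}\qquad\text{and}\qquad w_G\not\preceq f .
\]
\end{introtheorem}
\noindent
In particular, there is no gap in systolic growth just below the exponential function.

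Uniformity over conjugates gives the result a geometric meaning.
Our last theorem applies to every closed hyperbolic surface and, by Agol's theorem \cite{Agol}, to every closed hyperbolic $3$-manifold.

\begin{introtheorem}\label{thm:covers}
Let $M$ be a closed connected Riemannian manifold with large fundamental group.
There are a regular cover $\widetilde M\to M$ of superpolynomial volume growth and intermediate covers $M_r\to M$, for $r\geq1$, of degree $e^{o(r)}$, such that $\widetilde M\to M_r$ is injective on every ball of radius $r$.
\end{introtheorem}

The group $G$ is a subdirect product of finite groups $Q_1,Q_2,\dots$.
Each $Q_i$ must detect all short words that survive in the later factors.
Each $Q_i$ must also have small systolic growth \emph{at every scale}, with a constant that is fixed before we decide what ``short'' means.
The second requirement is the main difficulty.
We start from a group $\Gamma$ of very small exponential growth rate and a family of congruence quotients of $\Gamma$, which are far too large for our purpose.
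We then pass to iterated covers defined by counting crossings of walls modulo $2$.
Each such cover doubles the systole, up to an additive constant.
Because the walls are bounded, the same doubling is achieved by a subcover whose degree is about the size of a ball in $\Gamma$.
After a fixed number of steps, the size of the congruence quotient is negligible compared with the systole.

These subcovers need not be regular, and our method does not decide whether $\Phi_G$ can be intermediate.

The paper is arranged as follows.
In \S\ref{sec:systolic} we collect elementary facts on systolic growth, and in \S\ref{sec:walls} we prove the doubling statement.
In \S\ref{sec:examples} we build the groups $\Gamma$.
In \S\ref{sec:main} we construct the groups $Q_i$ and prove Theorems \ref{thm:exist}, \ref{thm:large} and \ref{thm:covers}.

We close the introduction with earlier work and the sources of our tools.
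For nilpotent groups, $\Phi_G$ was studied by Bou-Rabee and Studenmund \cite{BS16}, and $\sigma_G$ by Cornulier \cite{CorGrad,CorNil} and by Deng and Ni \cite{DN}.
Bradford \cite[\S7]{Bradford} raises the problem of intermediate behavior for the related LEF growth.
The slow growth of $\Gamma$ rests on the inverted orbit estimates of Bartholdi and Erschler \cite{BE12}, who also applied them to groups of finitely supported permutations.
Sauer and Schesler \cite{SS} have used the same estimates to produce small exponential growth rates.
Subdirect products of finite groups placed at widely separated scales were used to control word growth by Kassabov and Pak \cite{KP13}.
Descending through a chain of large quotients is the method of Olshanskii and Osin \cite{OO08}.
For graphs, raising the girth by iterated mod $2$ homology covers is a standard device; see \cite{AGS12}.
The greedy choice in Lemma \ref{lem:code} is the Gilbert--Varshamov argument from coding theory.

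\section{Some background and preliminary lemmas}\label{sec:background}

\subsection{Systolic growth}\label{sec:systolic}

In this subsection we record how $\su$ behaves under intersections and under induction from a finite-index subgroup.

Groups come with finite symmetric generating sets, and a quotient always carries the image of the generating set.
Radii are nonnegative real numbers.
We write $|g|$ for the word length of $g$, and $\|g\|$ for the least length of a conjugate of $g$.
Suppose $N\leq H\leq G$ with $N$ normal in $G$.
We say that $H$ is \emph{$n$-sparse over $N$} if every $h\in H$ with $\|h\|\leq n$ lies in $N$.
Thus $\su_{G/N}(n)$ is the least index of a subgroup that is $n$-sparse over $N$.
In particular $\su_{G/N}(n)\leq[G:N]$.

\begin{lemma}\label{lem:intersect}
Let $N\leq N_0\cap\dots\cap N_k$, where all these subgroups are normal in $G$.
If $N_0\cap\dots\cap N_k\cap B_G(n)\subseteq N$, then
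\[
\su_{G/N}(n)\leq\prod_{j=0}^k\su_{G/N_j}(n).
\]
\end{lemma}

\begin{proof}
Let $H_j$ be $n$-sparse over $N_j$.
An element $h\in\bigcap H_j$ with $\|h\|\leq n$ lies in $\bigcap N_j$, and so does its shortest conjugate.
Hence $h\in N$, and $\bigcap H_j$ is $n$-sparse over $N$.
\end{proof}

Suppose that $G_1$ has finite index in $G$ and that $p\colon G_1\to E$ is an epimorphism.
For a normal subgroup $M$ of $E$, define a normal subgroup of $G$ by
\[
p^*M=\bigcap_{g\in G}g\,p^{-1}(M)\,g^{-1}.
\]

\begin{lemma}\label{lem:induce}
Let $m=[G:G_1]$.
There is $\lambda\geq1$ such that the following hold for all $n$ and all normal subgroups $M,M_0$ of $E$.
\begin{enumerate}
\item[(a)] $[G:p^*M]\leq(m[E:M])^m$ and $\su_{G/p^*M}(n)\leq\bigl(m\,\su_{E/M}(\lambda n)\bigr)^m$.
\item[(b)] If $M\cap B_E(\lambda n)\subseteq M_0$, then $p^*M\cap B_G(n)\subseteq p^*M_0$.
\item[(c)] If $E/M$ is large, then so is $G/p^*M$.
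\end{enumerate}
\end{lemma}

\begin{proof}
Write $G=\bigsqcup_{x\in T}xG_1$, so that $p^*M=\bigcap_{x\in T}xp^{-1}(M)x^{-1}$.
This gives the first bound in (a).
Since $G_1$ is undistorted in $G$, there is $\lambda\geq 1$ such that
\[
|p(x^{-1}\gamma x)|\leq\lambda|\gamma|\qquad\text{whenever }x\in T\text{ and }x^{-1}\gamma x\in G_1 .
\]
This gives (b).
Part (c) holds because $G_1/p^*M$ maps onto $E/M$.

For the second bound in (a), let $H\leq E$ be $\lambda n$-sparse over $M$.
The subgroup $\widetilde H=\bigcap_{x\in T}xp^{-1}(H)x^{-1}$ contains $p^*M$ and has index at most $(m[E:H])^m$.
Suppose $h=g\gamma g^{-1}\in\widetilde H$ with $|\gamma|\leq n$.
Given $x\in T$, write $gx=yu$ with $y\in T$ and $u\in G_1$.
Then
\[
x^{-1}\gamma x=u^{-1}(y^{-1}hy)u\in G_1 .
\]
The image of this element under $p$ is conjugate into $H$ and has length at most $\lambda n$, so it lies in $M$.
As $x$ was arbitrary, $\gamma\in p^*M$.
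So $\widetilde H$ is $n$-sparse over $p^*M$.
\end{proof}

We will need congruence subgroups of the large group
\[
P=\langle y_0,\dots,y_5\mid y_0^2=\dots=y_5^2=1\rangle .
\]

\begin{lemma}\label{lem:congruence}
There are torsion-free normal subgroups $M_1\geq M_2\geq\cdots$ of $P$ such that $[P:M_k]\leq3^{36k}$ and every nontrivial element of $M_k$ has length at least $k$.
\end{lemma}

\begin{proof}
The reflection representation of the Coxeter group $P$ on $\Z^6$ is faithful.
It is given by $y_ie_i=-e_i$ and $y_ie_j=e_j+2e_i$ for $j\neq i$.
Let $M_k$ be its kernel modulo $3^k$.
Each generator has $\ell^1$ operator norm $3$.
So if $|g|<k$, the entries of $g-I$ have absolute value at most $3^{k-1}+1<3^k$, and $g\in M_k$ forces $g=1$.
Every nontrivial torsion element of $P$ is conjugate to some $y_i$, and $y_i\notin M_1$.
\end{proof}

\subsection{Wall covers}\label{sec:walls}

Throughout this subsection, $\Gamma$ is generated by a finite set $S$ of involutions, $t\in S$, and $C\leq\Gamma$ is a finitely generated subgroup.
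We assume given a \emph{wall cocycle}, by which we mean a map $\beta\colon\Gamma\to\F[\Gamma/C]$ with
\[
\beta(gh)=\beta(g)+g\beta(h),\qquad \beta(t)=C,\qquad \beta(s)=0\ \text{ for }s\in S\setminus\{t\}.
\]
One should think of the cosets of $C$ as walls, which are crossed only by edges labeled $t$.
If $\gamma=s_1\cdots s_n$ with $s_i\in S$, and $u_i=s_1\cdots s_i$, then
\begin{equation}\label{eq:beta}
\beta(\gamma)=\sum_{i\in I}u_iC,\qquad\text{where } I=\{0\leq i<n: s_{i+1}=t\}.
\end{equation}

For a subgroup $H\leq\Gamma$, projecting $\beta$ to double cosets gives a homomorphism
\[
\beta_H\colon H\to\F[H\backslash\Gamma/C].
\]
Let $H^\flat$ be its kernel.
Set $H^{[0]}=H$ and $H^{[j+1]}=(H^{[j]})^\flat$.

\begin{lemma}\label{lem:flat}
The operation $H\mapsto H^\flat$ preserves inclusions and commutes with conjugation.
It takes normal subgroups to normal subgroups, and subgroups of finite index to subgroups of finite index.
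If $[C:C\cap H]$ is finite, then so is $[C:C\cap H^\flat]$.
\end{lemma}

\begin{proof}
If $H_1\leq H_2$, the restriction of $\beta_{H_2}$ to $H_1$ factors through $\beta_{H_1}$, so $H_1^\flat\leq H_2^\flat$.
For $h=g\gamma g^{-1}$ the cocycle identity gives
\begin{equation}\label{eq:conj}
\beta(h)=g\beta(\gamma)+(1+h)\beta(g).
\end{equation}
The last term vanishes modulo any subgroup containing $h$.
Hence $(gHg^{-1})^\flat=gH^\flat g^{-1}$, and normality is preserved.
If $H$ has finite index, the target of $\beta_H$ is finite.
Finally, if $[C:C\cap H]$ is finite then $C\cap H$ is finitely generated, so its image in a vector space over $\F$ is finite.
\end{proof}

Let $N$ be a normal subgroup of $\Gamma$.
Call $\gamma\in\Gamma$ \emph{visible over $N$} if $\gamma\notin(\langle\gamma\rangle N)^\flat$.
By Lemma \ref{lem:flat}, this property is invariant under conjugation.
The next lemma says that a visible loop which lifts to the wall cover can be cut into two essential loops.

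\begin{lemma}\label{lem:double}
Let $H$ be $r$-sparse over $N$.
Suppose every coset of $C\cap N$ in $C$ contains an element of length at most $D$.
If $\gamma\in H^\flat$ is visible over $N$, then $\|\gamma\|>2r-2D$.
\end{lemma}

\begin{proof}
After conjugating $\gamma$ and $H$, we may assume $\gamma=s_1\cdots s_n$ with $n=\|\gamma\|$.
Use the notation of \eqref{eq:beta}, and put $E=\langle\gamma\rangle N\leq H$.
Each double coset occurs an even number of times in the list $(Hu_iC)_{i\in I}$, while some double coset occurs an odd number of times in $(Eu_iC)_{i\in I}$.
So there are $i<j$ in $I$ with
\[
Hu_iC=Hu_jC\qquad\text{and}\qquad Eu_iC\neq Eu_jC .
\]
Choose $c\in C$ such that $h=u_jcu_i^{-1}\in H$.
Since $N$ is normal and contained in $H$, we may take $|c|\leq D$.
The second condition shows that $h\notin E$.
Therefore both $h$ and $h^{-1}\gamma$ lie in $H\setminus N$, and
\begin{align*}
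r&<\|h\|\leq|u_i^{-1}u_j\,c|\leq j-i+D,\\
r&<\|h^{-1}\gamma\|\leq|u_i\,c^{-1}\,u_j^{-1}\gamma|\leq i+D+n-j .
\end{align*}
Adding gives $n+2D>2r$.
\end{proof}

The index of $H^\flat$ in $H$ is typically enormous.
When the walls are bounded, a subgroup of much smaller index has the same short elements.

\begin{lemma}\label{lem:code}
Let $H$ have finite index in $\Gamma$ and contain a normal subgroup $N$ of $\Gamma$ with $[C:C\cap N]\leq Z$.
For each $n\geq1$ there is a subgroup $H^\flat\leq H_1\leq H$ such that
\[
[H:H_1]\leq 2Zn\,|B_\Gamma(n)|
\]
and every $h\in H_1$ with $\|h\|\leq n$ lies in $H^\flat$.
\end{lemma}

\begin{proof}
Let $\mathcal E=H\backslash\Gamma/C$.
Let $\mathcal V\subseteq\F[\mathcal E]$ be the set of nonzero vectors $\beta_H(h)$ with $h\in H$ and $\|h\|\leq n$.
We claim that each $e\in\mathcal E$ lies in the support of at most $q=Zn|B_\Gamma(n)|$ members of $\mathcal V$.

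Fix a geodesic word for each $\gamma\in B_\Gamma(n)$.
If $h=g\gamma g^{-1}\in H$, then \eqref{eq:beta} and \eqref{eq:conj} give
\[
\beta_H(h)=\sum_{i\in I}Hgu_iC ,
\]
which depends only on $\gamma$ and $Hg$.
As $N$ is normal and contained in $H$, the double coset $e$ is a union of at most $Z$ cosets $Hx$.
If $e$ occurs in the sum, then $Hgu_i$ is one of these cosets for some $i$.
The element $\gamma$, the index $i$ and that coset together determine $Hg$.
This proves the claim.

Choose $k$ with $q<2^k\leq2q$, and order the finite set $\mathcal E$.
We define a linear map $\phi\colon\F[\mathcal E]\to\F^k$ on the basis vectors, in order.
When we reach $e$, each $v\in\mathcal V$ whose support has $e$ as its last element rules out one value of $\phi(e)$, namely the value that would give $\phi(v)=0$.
At most $q$ values are ruled out, so a choice remains.
The resulting map is nonzero on all of $\mathcal V$.
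Take $H_1=\ker(\phi\circ\beta_H)$.
\end{proof}

We now iterate the two lemmas.
It is essential that the exponential rate in the conclusion does not depend on the number $J$ of steps.

\begin{proposition}\label{prop:tower}
Let $\delta>0$, and suppose $n|B_\Gamma(n)|\leq K_0e^{\delta n}$ for all $n\geq1$.
Let $L$ be a normal subgroup of $\Gamma$ with $[C:C\cap L]<\infty$, and let $J\geq1$.
There are constants $D$ and $K$ with the following property.

Let $n\geq1$ and $L\leq N\leq H$, where $N$ is normal in $\Gamma$ and $H$ has finite index.
Suppose that $H$ is $(2^{-J}n+2D)$-sparse over $N$, and that every element of $H\setminus N$ is visible over $N$.
Then there is a subgroup $H^{[J]}\leq H_J\leq H$ which is $n$-sparse over $N^{[J]}$ and satisfies
\[
[H:H_J]\leq Ke^{2\delta n}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:flat}, $Z=[C:C\cap L^{[J]}]$ is finite.
Choose $D\geq1$ such that each coset of $C\cap L^{[J]}$ in $C$ has an element of length at most $D$.
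For $j\leq J$ we have $L^{[J]}\leq N^{[j]}$, so the constants $Z$ and $D$ also serve for $N^{[j]}$.
Put
\[
n_j=2^{j-J}n+2D,\qquad\text{so that}\qquad n_{j+1}=2n_j-2D .
\]
Starting with $H_0=H$, we construct finite-index subgroups $H_j\geq H^{[j]}$ that are $n_j$-sparse over $N^{[j]}$.

Given $H_j$ with $j<J$, apply Lemma \ref{lem:code} to $N^{[j]}\leq H_j$ at radius $n_{j+1}$, and call the result $H_{j+1}$.
Then $H_{j+1}\geq H_j^\flat\geq H^{[j+1]}\geq N^{[j+1]}$.
Let $\gamma\in H_{j+1}$ with $\|\gamma\|\leq n_{j+1}$.
Then $\gamma\in H_j^\flat$, so by Lemma \ref{lem:double} it is not visible over $N^{[j]}$.
Hence
\begin{equation}\label{eq:invisible}
\gamma\in(\langle\gamma\rangle N^{[j]})^\flat\leq(\langle\gamma\rangle N^{[i]})^\flat\qquad\text{for }0\leq i\leq j .
\end{equation}
The case $i=0$ says that $\gamma$ is not visible over $N$.
Since $\gamma\in H$, our hypothesis gives $\gamma\in N$.
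Moreover, if $\gamma\in N^{[i]}$ for some $i\leq j$, then \eqref{eq:invisible} gives $\gamma\in N^{[i+1]}$.
It follows that $\gamma\in N^{[j+1]}$, which completes the inductive step.

Finally, $n_J\geq n$ and $n_1+\dots+n_J\leq2n+2DJ$.
Therefore
\[
[H:H_J]\leq\prod_{j=1}^J2Zn_j|B_\Gamma(n_j)|\leq(2ZK_0e^{2\delta D})^J\,e^{2\delta n}. \qedhere
\]
\end{proof}

\section{Some groups of slow exponential growth}\label{sec:examples}

\subsection{The groups and their growth}\label{sec:growth}

The first Grigorchuk group $\Grig=\langle a,b,c,d\rangle$ acts on finite and infinite binary words.
The generator $a$ changes the first letter, and
\begin{align*}
b(0z)&=0a(z),& c(0z)&=0a(z),& d(0z)&=0z,\\
b(1z)&=1c(z),& c(1z)&=1d(z),& d(1z)&=1b(z).
\end{align*}
The action is transitive on the words of each finite length, and $V=\{1,b,c,d\}$ is a Klein four-group.
Let $\Omega$ be the orbit of $\xi=111\cdots$.
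Let $\Lambda=\F[\Omega]\rtimes\Grig$ be the permutational wreath product, generated by $a,b,c,d$ and the basis vector $\ell$ at $\xi$.
We use the following result of Bartholdi and Erschler \cite[\S\S4--5]{BE12}.

\begin{theorem}[Bartholdi--Erschler]\label{thm:BE}
There is $\alpha<1$ such that $\log|B_\Lambda(n)|=O(n^\alpha)$.
\end{theorem}

Fix $j\geq1$ and let $X=\{0,1\}^{j+2}$.
Let $W$ be the right-angled Coxeter group with one generator $t_A$ for each two-element subset $A\subset X$, and with relations
\[
t_A^2=1,\qquad [t_A,t_{A'}]=1\ \text{ if }A\cap A'=\emptyset .
\]
Permutations of $X$ act on $W$, and we set
\[
\Gamma_j=W\rtimes\Sym(X).
\]
For $\omega\in\Omega$, let $\bar\omega$ be its prefix of length $j$, and put
\[
x_\omega=\bar\omega11\in X,\qquad A_\omega=\{\bar\omega00,\ \bar\omega01\}\subset X .
\]
Let $s$ be the transposition of $x_\xi$ and $x_{a\xi}$, and let $t=t_{A_\xi}$.
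Regarding $a,b,c,d$ as permutations of $X$, we obtain a set $S=\{a,b,c,d,s,t\}$ of six involutions in $\Gamma_j$.

\begin{lemma}\label{lem:growth}
The set $S$ generates $\Gamma_j$.
For every $\delta>0$ there are $j$ and $K_0$ such that $n|B_{\Gamma_j}(n)|\leq K_0e^{\delta n}$ for all $n\geq1$.
\end{lemma}

\begin{proof}
Consider the $\Grig$-invariant graph on $X$ whose edges are the translates of $\{x_\xi,ax_\xi\}$.
The component of $x_\xi$ is preserved by $a$.
It is also preserved by $V$, which fixes $x_\xi$.
By transitivity the graph is connected, so the $\Grig$-conjugates of $s$ generate $\Sym(X)$.
All the $t_A$ are conjugate to $t$ under $\Sym(X)$.
Hence $S$ generates $\Gamma_j$.

Recall that the section of $g\in\Grig$ at a finite word $u$ is the element $g'$ with $g(uz)=g(u)g'(z)$ for all $z$.
By the defining formulas, the section of a generator at any sufficiently long prefix of a given infinite word lies in $V$.
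Since $V$ is a group, the same holds for every element of $\Grig$.
Moreover, $V$ fixes the word $11$ and preserves $\{00,01\}$.
So for any integer $R\geq1$ we can choose $j$ such that
\begin{equation}\label{eq:lockstep}
gx_\xi=x_{g\xi}\quad\text{and}\quad gA_\xi=A_{g\xi}\qquad\text{for all }g\in B_{\Grig}(R+1).
\end{equation}

Consider a word of length at most $R$ in $S$.
Deleting the letters $s$ and $t$ leaves a word of length $r\leq R$ in $a,b,c,d$.
Let $h_0=1,h_1,\dots,h_r=h$ be the values of its prefixes in $\Grig$, and put
\[
O=\{h_i\xi,\ h_ia\xi:0\leq i\leq r\}\subset\Omega .
\]
In $\Gamma_j$, the original word equals a product of elements $h_ish_i^{-1}$ and $h_ith_i^{-1}$, followed by $h$.
By \eqref{eq:lockstep}, the former are permutations supported on $\{x_\omega:\omega\in O\}$, and the latter are generators $t_{A_\omega}$ with $\omega\in O$.
Any two sets $A_\omega$ are equal or disjoint, and none of them contains a point $x_{\omega'}$.
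So all these elements lie in a group of order at most $|O|!\,2^{|O|}$ that depends only on $O$.

Let $\rho=|B_\Lambda(5R+4)|$.
Take the word in $a,b,c,d$ and insert, after each of its $r+1$ prefixes, a word $\ell^{\varepsilon}a\ell^{\varepsilon'}a$ with $\varepsilon,\varepsilon'\in\{0,1\}$.
In this way we can represent $(\sum_{\omega\in O'}\omega,\,h)\in\Lambda$ by a word of length at most $5R+4$, for every $O'\subseteq O$.
Therefore $2^{|O|}\leq\rho$, and there are at most $\rho$ possible pairs $(O,h)$.
Since $|O|\leq2R+2$, Theorem \ref{thm:BE} gives
\[
|B_{\Gamma_j}(R)|\leq\rho^2(2R+2)^{\log_2\rho}=e^{o(R)},
\]
where the bound does not depend on $j$.
Choose $R$ so that this bound is at most $e^{\delta R/2}$, and then choose $j$ as in \eqref{eq:lockstep}.
By submultiplicativity, $|B_{\Gamma_j}(n)|\leq e^{\delta(n+R)/2}$ for all $n$.
\end{proof}

\subsection{A large quotient with bounded walls}\label{sec:bounded}

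Write $\Gamma=\Gamma_j$.
For a two-element set $A\subset X$, let
\[
C_A=\langle t_{A'}: A'=A\text{ or }A'\cap A=\emptyset\rangle\leq W .
\]
Let $C=C_{A_\xi}\rtimes\Stab(A_\xi)$, where $\Stab(A_\xi)$ is the setwise stabilizer in $\Sym(X)$.
This group is finitely generated and centralizes $t$.

If $\pi\in\Sym(X)$ sends $A_\xi$ to $A$, then the coset $e_A=\pi C$ depends only on $A$, and it is fixed by $C_A$.
It follows that the assignments
\[
t_A\mapsto(e_A,t_A),\qquad\pi\mapsto(0,\pi)
\]
respect the relations of $W$ and the relations $\pi t_A\pi^{-1}=t_{\pi A}$.
So they define a homomorphism $\Gamma\to\F[\Gamma/C]\rtimes\Gamma$.
Its first coordinate is a wall cocycle $\beta$, with $\beta(t_A)=e_A$.
The notions of \S\ref{sec:walls} now refer to this cocycle.
The groups $P$ and $M_1$ are those of Lemma \ref{lem:congruence}.

\begin{proposition}\label{prop:quotient}
There are a finite-index subgroup $W_1\leq\Gamma$ and an epimorphism $p\colon W_1\to P$ such that $L=p^*\{1\}$ has the following properties.
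\begin{enumerate}
\item[(a)] $[C:C\cap L]<\infty$.
\item[(b)] Every element of $p^*M_1\setminus L$ is visible over $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu=|X|\geq8$, and identify $X$ with $\Z/\nu\Z$ in any way.
Let $Y=\Z/6\nu\Z$, a cycle that covers $X$ six times.
Form the wreath product $P^Y\rtimes\Sym(Y)$, with multiplication
\[
(f,\pi)(f',\pi')=(f\cdot(f'\circ\pi^{-1}),\ \pi\pi').
\]
Let $\eta\in P^Y$ take the value $y_i$ at $i\nu$ for $0\leq i\leq5$, and the value $1$ elsewhere.
Define $\psi\colon W\to P^Y\rtimes\Sym(Y)$ on generators as follows:
\begin{itemize}
\item $t_{\{x,x+1\}}$ goes to the product of the six transpositions $(z\ \ z+1)$ with $z\equiv x\pmod\nu$;
\item $t_{\{0,2\}}$ goes to $\eta$;
\item every other $t_A$ goes to the identity.
\end{itemize}
In each case the image of $t_A$ has order at most two and is supported on the preimage of $A$ in $Y$.
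So $\psi$ is a homomorphism.

Put $W_1=\psi^{-1}(P^Y)$, a normal subgroup of finite index in $W$.
For $\gamma\in W_1$, let $p(\gamma)=\psi(\gamma)(0)$.
The images of the generators $t_{\{x,x+1\}}$ act transitively on $Y$.
Conjugating $t_{\{0,2\}}$ by products of these generators, we see that every $y_i$ lies in the image of $p$.

We prove (a).
Given $A$, choose $x$ such that $\{x,x+1\}$ meets $A$ and is different from $A$.
Then $t_{\{x,x+1\}}$ is not among the generators of $C_A$.
Cutting the cycle $Y$ at the six lifts of this edge leaves six arcs, each preserved by the permutation parts of the elements of $\psi(C_A)$.
Each arc contains exactly one point $i\nu$; call that arc $Y_i$.
Then
\[
\psi(C_A)\leq\prod_{i=0}^5\bigl(\langle y_i\rangle^{Y_i}\rtimes\Sym(Y_i)\bigr),
\]
so $\psi(C_A)$ is finite for every $A$.
For $\pi\in\Sym(X)$ we have $\pi^{-1}C_{A_\xi}\pi=C_{\pi^{-1}A_\xi}$.
Therefore the subgroup
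\[
\bigcap_{\pi\in\Sym(X)}\pi(\ker\psi)\pi^{-1}
\]
meets $C_{A_\xi}$, and hence $C$, in a subgroup of finite index.
This subgroup is normal in $\Gamma$ and contained in $\ker p$, so it is contained in $L$.

We prove (b).
Let $\mathcal T$ be the Cayley tree of $P$, with edge set $E(\mathcal T)$ consisting of the pairs $\{g,gy_i\}$.
Each element of order two in $P$ reverses exactly one edge.
Define a linear map
\[
\chi\colon\F[\Gamma/C]\to\F[E(\mathcal T)]
\]
as follows.
If $gtg^{-1}$ lies in $W_1$ and $p(gtg^{-1})\neq1$, let $\chi(gC)$ be the edge reversed by $p(gtg^{-1})$.
Otherwise let $\chi(gC)=0$.
This is well defined because $C$ centralizes $t$.
It is equivariant for $W_1$, which acts on $\mathcal T$ through $p$.

Let $\gamma=t_{A_1}\cdots t_{A_r}\in W_1$, and put $u_i=t_{A_1}\cdots t_{A_i}$.
Write $\psi(u_i)=(f_i,\pi_i)$ and $z_i=f_i(0)$.
Then $\beta(\gamma)=\sum_iu_{i-1}e_{A_i}$, and the involution associated with the coset $u_{i-1}e_{A_i}$ is $u_iu_{i-1}^{-1}$.
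If $A_i$ has the form $\{x,x+1\}$, this involution is not in $W_1$, and $z_i=z_{i-1}$.
Otherwise it lies in $W_1$, its image under $p$ is $z_iz_{i-1}^{-1}$, and $z_{i-1}^{-1}z_i\in\{1,y_0,\dots,y_5\}$.
In every case, $\chi(u_{i-1}e_{A_i})$ is zero if $z_i=z_{i-1}$, and is the edge $\{z_{i-1},z_i\}$ if not.
So $\chi(\beta(\gamma))$ is the mod $2$ chain of a path in $\mathcal T$ from $1$ to $p(\gamma)$.

Now let $\gamma\in p^*M_1\setminus L$.
After conjugating in $\Gamma$, we may assume that $g=p(\gamma)$ is nontrivial.
It has infinite order, because $M_1$ is torsion-free.
The group $E=\langle\gamma\rangle L$ lies in $W_1$, and $p(E)=\langle g\rangle$.
Hence $\chi$ induces a map from $\F[E\backslash\Gamma/C]$ to the mod $2$ chains on the graph $\langle g\rangle\backslash\mathcal T$.
The group $\langle g\rangle$ acts freely and without inversions, so this graph has infinite cyclic fundamental group.
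The image of $\beta_E(\gamma)$ is the chain of a loop generating that group, so it is nonzero.
Thus $\gamma\notin E^\flat$.
\end{proof}

\section{A subexponential upper bound}\label{sec:main}

The next proposition supplies the finite factors of our groups.
The order of quantifiers matters: $L$ and $K$ are chosen before $R$, and the bound on $\su$ holds both below and above the scale $R$.

\begin{proposition}\label{prop:step}
Let $\Delta$ be a finitely generated large group and let $\varepsilon>0$.
There are a normal subgroup $L$ of $\Delta$, with $\Delta/L$ large, and a constant $K\geq1$ with the following property.
For every $R$ there is a finite-index normal subgroup $N$ of $\Delta$ such that
\[
N\cap B_\Delta(R)\subseteq L\qquad\text{and}\qquad\su_{\Delta/N}(n)\leq Ke^{\varepsilon n}\ \text{ for all }n\geq1 .
\]
\end{proposition}

\begin{proof}
Let $\delta>0$, and let $\Gamma=\Gamma_j$ be the group given by Lemma \ref{lem:growth}.
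We first prove the statement for $\Delta=\Gamma$ and $\varepsilon=3\delta$.

Take $p$ and $L$ from Proposition \ref{prop:quotient}, and set $U_k=p^*M_k$.
These normal subgroups decrease with $k$, and all contain $L$.
By Lemmas \ref{lem:induce} and \ref{lem:congruence}, the group $\Gamma/L$ is large, and there are constants $\kappa,\lambda\geq1$ such that
\begin{equation}\label{eq:Uk}
[\Gamma:U_k]\leq e^{\kappa k},\qquad\text{and $U_k$ is $n$-sparse over $L$ whenever }\lambda n<k .
\end{equation}
Choose $J\geq 1$ with $2^{-J}\kappa\lambda\leq\delta$.
Let $D$ and $K_1$ be the constants that Proposition \ref{prop:tower} provides for $L$ and $J$.

Given $R$, fix an integer $k>\lambda R$ and put $N=U_k^{[J]}$.
By Lemma \ref{lem:flat}, this is a normal subgroup of finite index.
By \eqref{eq:Uk}, $N\cap B_\Gamma(R)\subseteq L$.
Now let $n\geq1$, and put
\[
l=\lfloor\lambda(2^{-J}n+2D)\rfloor+1 .
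\]

Suppose first that $l\leq k$.
By \eqref{eq:Uk} and Proposition \ref{prop:quotient}(b), the pair $L\leq U_l$ satisfies the hypotheses of Proposition \ref{prop:tower}.
We obtain a subgroup $H_J$ that contains $U_l^{[J]}$ and is $n$-sparse over $L^{[J]}$.
Since $L^{[J]}\leq N\leq U_l^{[J]}$, it is $n$-sparse over $N$.

Suppose instead that $l>k$.
The pair $U_k\leq U_k$ satisfies the same hypotheses trivially.
Again we obtain a subgroup $H_J$ that is $n$-sparse over $N$.

In both cases,
\[
\su_{\Gamma/N}(n)\leq[\Gamma:H_J]\leq e^{\kappa l}K_1e^{2\delta n}\leq K_1e^{\kappa(2\lambda D+1)}\,e^{3\delta n}.
\]
The constant $K_2=K_1e^{\kappa(2\lambda D+1)}$ does not depend on $R$.
This proves the special case.

Now let $\Delta$ be any finitely generated large group.
Some subgroup of finite index $m$ has an epimorphism $q$ onto the free group $F_6$.
Let $\mu$ be the constant of Lemma \ref{lem:induce} for $q$ and the standard generators of $F_6$.
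Apply the special case with $\delta=\varepsilon/(3m\mu)$, and regard $\Gamma$ as a quotient of $F_6$ by sending a basis to $S$.
Given $R$, let $N\leq\Gamma$ be the subgroup found above for the radius $\mu R$.
Let $\widetilde L$ and $\widetilde N$ be the preimages of $L$ and $N$ in $F_6$.
By Lemma \ref{lem:induce}, the group $\Delta/q^*\widetilde L$ is large, the subgroup $q^*\widetilde N$ has finite index, and
\[
q^*\widetilde N\cap B_\Delta(R)\subseteq q^*\widetilde L,\qquad
\su_{\Delta/q^*\widetilde N}(n)\leq\bigl(mK_2e^{3\delta\mu n}\bigr)^m=(mK_2)^me^{\varepsilon n}. \qedhere
\]
\end{proof}

To make the final group a torsion group, we use a theorem of Lackenby \cite{Lack07}; see also \cite{OO08}.
It states that if $\Delta$ is a finitely generated large group and $g\in\Delta$, then $\Delta/\langle\!\langle g^k\rangle\!\rangle$ is large for infinitely many $k\geq1$.

\begin{proof}[Proof of Theorem \ref{thm:large}]
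Enumerate $\Delta=\{g_1,g_2,\dots\}$, and put $L_0=\{1\}$.
Suppose that $L_{i-1}$ is normal and $\Delta/L_{i-1}$ is large.
Apply Proposition \ref{prop:step} to $\Delta/L_{i-1}$ with $\varepsilon=2^{-i}$.
Then use Lackenaby's theorem to enlarge the resulting normal subgroup so that it contains a positive power of the image of $g_i$.
Taking preimages in $\Delta$, we obtain a normal subgroup $L_i\geq L_{i-1}$ and a constant $K_i\geq1$ such that:
\begin{enumerate}
\item[(i)] $\Delta/L_i$ is large, and $L_i$ contains a positive power of $g_i$;
\item[(ii)] for every $R$ there is a finite-index normal subgroup $N_i(R)\geq L_{i-1}$ with
\[
N_i(R)\cap B_\Delta(R)\subseteq L_i\qquad\text{and}\qquad\su_{\Delta/N_i(R)}(n)\leq K_i\,e^{n/2^i}\ \text{ for all }n\geq1 .
\]
\end{enumerate}

All the $L_i$ and $K_i$ are now fixed, and only at this point do we choose the radii.
Each $\Delta/L_i$ has exponential word growth, while $f$ is subexponential.
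So there are positive integers $r_1<r_2<\cdots$ with
\begin{equation}\label{eq:radii}
r_i\geq i\sum_{j=1}^{i+1}\log K_j\qquad\text{and}\qquad w_{\Delta/L_i}(r_i)>i\,f(ir_i).
\end{equation}
Put $N_0=U$ and $N_i=N_i(2r_i)$ for $i\geq1$.
Define
\[
N=\bigcap_{i\geq0}N_i,\qquad G=\Delta/N .
\]
For $j>i$ we have $L_i\leq L_{j-1}\leq N_j$.
Therefore
\begin{equation}\label{eq:tail}
N_0\cap\dots\cap N_i\cap L_i\leq N .
\end{equation}

We first bound $\su_G$.
Fix $k\geq1$, and let $r_i<n\leq r_{i+1}$ with $i\geq k$.
By (ii) and \eqref{eq:tail}, every element of $N_0\cap\dots\cap N_{i+1}$ of length at most $n$ lies in $N$.
Apply Lemma \ref{lem:intersect}, bounding the factors with $j\leq k$ by $[\Delta:N_j]$ and the others by (ii).
Together with \eqref{eq:radii}, this gives
\begin{align*}
\log\su_G(n)&\leq\sum_{j=0}^k\log[\Delta:N_j]+\sum_{j=k+1}^{i+1}\Bigl(\log K_j+\frac n{2^j}\Bigr)\\
&\leq\sum_{j=0}^k\log[\Delta:N_j]+\frac ni+\frac n{2^k}.
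\end{align*}
Hence $\limsup_{n\to\infty}\frac1n\log\su_G(n)\leq2^{-k}$ for every $k$.
So $\su_G(n)=e^{o(n)}$.

Next, $N\cap B_\Delta(2r_i)\subseteq L_i$.
So two elements of $B_\Delta(r_i)$ that are distinct modulo $L_i$ are distinct in $G$.
By \eqref{eq:radii}, $w_G(r_i)>i\,f(ir_i)$ for all $i$.
Thus $G$ is infinite and $w_G\not\preceq f$.

Finally, $G$ is residually finite because each $N_i$ has finite index.
By (i), some positive power of $g_i$ lies in $N_0\cap\dots\cap N_i\cap L_i$.
So $G$ is a torsion group, by \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Apply Theorem \ref{thm:large} to the free group of rank two.
The group $G$ is finitely generated, infinite and torsion, so it is not virtually nilpotent.
By Gromov's theorem, in the form proved by van den Dries and Wilkie \cite{DW84}, a group with $w_G(n)\leq n^k$ for some fixed $k$ and infinitely many $n$ is virtually nilpotent.
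Hence $\log w_G(n)/\log n\to\infty$, and \eqref{eq:chain} gives the same limit for $\sigma_G$.

Suppose that the systolic growths of all such groups were represented by a sequence of subexponential functions $f_1,f_2,\dots$.
If $k(n)$ increases to infinity slowly enough, then $f(n)=\max_{i\leq k(n)}f_i(n)$ is subexponential, and $f_i\preceq f$ for all $i$.
Theorem \ref{thm:large} gives another such group with $w_G\not\preceq f$.
Since $w_G\preceq\sigma_G$, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:covers}]
Apply Theorem \ref{thm:large} to $\pi_1(M)$, and let $\widetilde M$ be the regular cover with deck group $G$.
By the \v Svarc--Milnor lemma, its volume growth is equivalent to $w_G$, which is superpolynomial as in the previous proof.
Every point of $\widetilde M$ can be moved by $G$ into a fixed compact set.
So there is a constant $K$ such that, for $r\geq1$, any $g\in G$ that moves some point a distance at most $2r$ has $\|g\|\leq Kr$.
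Let $H_r\leq G$ realize $\su_G(Kr)$, and put $M_r=H_r\backslash\widetilde M$.
Then $\widetilde M\to M_r$ is injective on balls of radius $r$, and $M_r\to M$ has degree $\su_G(Kr)=e^{o(r)}$.
\end{proof}

We end with two questions that the construction leaves open.
The subgroups produced by Lemma \ref{lem:code} depend on a map $\phi$ that has no equivariance, and their normal cores may have very large index.
Is there a group for which $\Phi_G$ is superpolynomial and subexponential?
Also, the groups $\Delta/N_j$ are iterated homology covers, so our bound on $\frac1n\log\su_G(n)$ tends to zero extremely slowly.
Is there a group, not virtually nilpotent, with $\sigma_G(n)\preceq\exp(n^\alpha)$ for some $\alpha<1$?

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013), 1045--1087.

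\bibitem{AGS12} G.~Arzhantseva, E.~Guentner and J.~\v Spakula, \emph{Coarse non-amenability and coarse embeddings}, Geom. Funct. Anal. \textbf{22} (2012), 22--36.

\bibitem{BE12} L.~Bartholdi and A.~Erschler, \emph{Growth of permutational extensions}, Invent. Math. \textbf{189} (2012), 431--455.

\bibitem{BC16} K.~Bou-Rabee and Y.~Cornulier, \emph{Systolic growth of linear groups}, Proc. Amer. Math. Soc. \textbf{144} (2016), 529--533.

\bibitem{BM11} K.~Bou-Rabee and D.~B. McReynolds, \emph{Asymptotic growth and least common multiples in groups}, Bull. Lond. Math. Soc. \textbf{43} (2011), 1059--1068.

\bibitem{BS16} K.~Bou-Rabee and D.~Studenmund, \emph{Full residual finiteness growths of nilpotent groups}, Israel J. Math. \textbf{214} (2016), 209--233.

\bibitem{Bradford} H.~Bradford, \emph{Quantifying local embeddings into finite groups}, arXiv:2104.07111.

\bibitem{CorGrad} Y.~Cornulier, \emph{Gradings on Lie algebras, systolic growth, and cohopfian properties of nilpotent groups}, Bull. Soc. Math. France \textbf{144} (2016), 693--744.

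\bibitem{CorNil} Y.~Cornulier, \emph{Nilpotent Lie algebras and systolic growth of nilmanifolds}, arXiv:1612.00818.

\bibitem{DN} S.~Deng and J.~Ni, \emph{Systolic growth of filiform Lie groups and a sharp bound in fixed dimension}, arXiv:2612.12267.

\bibitem{DW84} L.~van den Dries and A.~J. Wilkie, \emph{Gromov's theorem on groups of polynomial growth and elementary logic}, J. Algebra \textbf{89} (1984), 349--374.

\bibitem{Grig84} R.~I. Grigorchuk, \emph{Degrees of growth of finitely generated groups and the theory of invariant means}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{48} (1984), 939--985.

\bibitem{Gromov81} M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{53} (1981), 53--73.

\bibitem{Gromov96} M.~Gromov, \emph{Systoles and intersystolic inequalities}, Actes de la Table Ronde de G\'eom\'etrie Diff\'erentielle (Luminy, 1992), Soc. Math. France, 1996, 291--362.

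\bibitem{KP13} M.~Kassabov and I.~Pak, \emph{Groups of oscillating intermediate growth}, Ann. of Math. \textbf{177} (2013), 1113--1145.

\bibitem{Lack07} M.~Lackenby, \emph{Adding high powered relations to large groups}, Math. Res. Lett. \textbf{14} (2007), 983--993.

\bibitem{OO08} A.~Yu. Olshanskii and D.~V. Osin, \emph{Large groups and their periodic quotients}, Proc. Amer. Math. Soc. \textbf{136} (2008), 753--759.

\bibitem{SS} R.~Sauer and E.~Schesler, \emph{Non-uniform exponential growth and the decay of growth rates in growing dimensions}, arXiv:2605.30163.

\end{thebibliography}

\end{document}
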